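\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cstar}{\texorpdfstring{$\textup C^*$\nobreakdash-}{C*-}}
\newcommand*{\K}{\textup K}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\OO}{\mathcal O}
\newcommand*{\UU}{\mathcal U}
\newcommand*{\QQ}{\mathcal Q}
\newcommand*{\II}{\mathcal I}
\newcommand*{\EE}{\mathcal E}
\newcommand*{\FF}{\mathcal F}
\newcommand*{\HH}{\mathcal H}
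\newcommand*{\eps}{\varepsilon}
\newcommand*{\ima}{\mathrm i}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Cuntz Splice invariance for Cuntz--Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the Cuntz Splice of a separable \Cstar{}correspondence and determine exactly when it preserves the stable isomorphism class of the Cuntz--Pimsner algebra relative to the coefficient algebra. Neither nuclearity nor pure infiniteness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz Splice attaches two vertices and six edges to a vertex of a directed graph. If that vertex supports two return paths, the graph \Cstar{}algebra keeps its stable isomorphism class. R\o rdam proved this for simple Cuntz--Krieger algebras~\cite{Rordam:CK}, and Bentmann for purely infinite graph algebras with finitely many ideals~\cite{Bentmann}. Gabe removed the restriction on the ideals (as reported in~\cite{ERRS}; see also~\cite{BM}). The best result known to us is that of Eilers, Restorff, Ruiz and S\o rensen, which covers all countable graphs~\cite{ERRS}.

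Graph algebras are the Cuntz--Pimsner algebras~$\OO_X$ whose coefficient algebra~$A$ is commutative with discrete spectrum. Several graph moves have been extended to general correspondences, among them the addition of tails~\cite{MT} and the splittings~\cite{BMR}. These moves are implemented by explicit formulas. The proofs of Cuntz Splice invariance in~\cite{Bentmann,ERRS}, in contrast, appeal to classification theorems for nuclear \Cstar{}algebras. Moreover, the hypothesis on return paths has no evident meaning for a general correspondence.

In this article, we splice a correspondence~$X$ over any separable \Cstar{}algebra~$A$ at a central projection $v\in\Mult(A)$, which plays the role of a set of vertices without sinks. Let~$X_C$ be the result. Our main result, Theorem~\ref{thm:main}, says that $\OO_X$ and~$\OO_{X_C}$ are stably isomorphic, by an isomorphism fixing~$A$ up to approximate unitary equivalence, \emph{if and only if} $v$ satisfies two conditions (R) and~(W). The first asks for approximate cycles at~$v$. The second asks for two approximately wandering vectors and is reminiscent of Kishimoto's condition~\cite{Kishimoto}. When they hold, $\OO_X$ is even isomorphic to the canonical full corner of~$\OO_{X_C}$. We make no assumption of nuclearity, exactness or pure infiniteness, and none on the ideal lattice or on compactness of the left action.

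For a graph and a possibly infinite set of vertices, the two conditions say precisely that each of these vertices supports two return paths. So the invariance theorems of \cite{Bentmann} and~\cite{ERRS} are special cases, and we obtain them without using any classification theorem. Beyond graphs, the theorem applies to non-exact algebras and to correspondences whose cycles exist only approximately. It also shows that pure infiniteness is not the relevant hypothesis: for a family of simple purely infinite algebras studied by Kumjian~\cite{Kumjian}, invariance relative to~$A$ holds if and only if $A$ is nuclear. Our converse makes no claim about isomorphisms that disregard~$A$.

Here is an outline of the argument. Condition~(R) yields an approximate homomorphism from~$\OO_X$ to~$\OO_{X_C}$, and Condition~(W) yields one in the other direction. Each composite multiplies the generators by a unitary commuting with the coefficients, and we must show that these twists are approximately inner. On~$\OO_X$, the unitary is supported on a wandering projection and can be undone gradually. On~$\OO_{X_C}$, we move it to paths with many visits to the splice. There the homomorphisms become properly infinite, and homotopy implies approximate unitary equivalence. The idea of moving such a unitary along the canonical shift is R\o rdam's~\cite{Rordam:limits}. The homotopy argument is due to Phillips \cite[\S2.3]{Phillips}, and we carry it out in relative commutants in the manner of Gabe~\cite{Gabe}. The converse uses a separation argument modelled on \cite[Proposition~4.2]{KR}.

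Section~\ref{sec:splice} contains the definitions and the statement of the theorem. Sections \ref{sec:seq} and~\ref{sec:unique} supply tools. We prove sufficiency in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}, and discuss examples in Section~\ref{sec:ex}.

\section{The Cuntz Splice of a correspondence}
\label{sec:splice}

Throughout, $A$ is a separable \Cstar{}algebra and $X$ is a countably generated Hilbert $A$-module with a non-degenerate left action $\phi_X\colon A\to\Bound(X)$. Products of subspaces denote closed linear spans. Unless stated otherwise, approximate unitary equivalence of maps into a \Cstar{}algebra~$D$ refers to unitaries in $1+D$.

\begin{definition}[Cuntz--Pimsner algebra \cite{Pimsner,Katsura}]
Let $J_X\defeq\phi_X^{-1}(\Comp(X))\cap(\ker\phi_X)^\perp$. The algebra~$\OO_X$ is universally generated by copies of~$A$ and~$X$, with the module operations given by multiplication and $x^*x'=\langle x,x'\rangle$, subject to the covariance relation $a=\phi_X(a)\in XX^*\cong\Comp(X)$ for $a\in J_X$.
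\end{definition}

We put $X^0=A$ and identify $X^k$ with $X^{\otimes k}$. The spaces $X^k(X^l)^*$ span a dense subspace of~$\OO_X$, and $A$ contains an approximate unit for~$\OO_X$. The gauge action~$\gamma$ is given by $\gamma_z(\xi)=z^k\xi$ for $\xi\in X^k$.

Fix a non-zero central projection $v\in\Mult(A)$ such that $Av$ acts faithfully on~$X$.

\begin{definition}[Cuntz Splice]
Let $A_C\defeq A\oplus Av\oplus Av$. Denote the units of the three summands by $p,u_1,u_2\in\Mult(A_C)$, and put $u_0\defeq v$ and $v_C\defeq v+u_1+u_2$. Consider the graph
\[
\xymatrix@C=3.5em{v\ar@/^0.5em/[r]^{f_1} & u_1 \ar@/^0.5em/[l]^{f_2} \ar@/^0.5em/[r]^{h_2} \ar@(ul,ur)^{h_1} & u_2 \ar@/^0.5em/[l]^{k_1} \ar@(ur,dr)^{k_2}}
\]
For each edge from~$u_i$ to~$u_j$, take a copy of~$Av$, regarded as a Hilbert module over $A_Cu_j$ with a left action of $A_Cu_i$. The \emph{Cuntz Splice} $X_C$ of~$X$ at~$v$ is the direct sum of~$X$ and these six correspondences over~$A_C$.
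\end{definition}

Faithfulness gives $J_{X_C}=J_X\oplus Av\oplus Av$. Let $\Delta\colon Av\to A_C$ be the diagonal map. Each edge~$g$ defines a partial isometry $g\in\Mult(\OO_{X_C})$ commuting with $\Delta(Av)$, such that the corresponding summand of~$X_C$ is $g\Delta(Av)$. The defining relations of~$\OO_{X_C}$ consist of these commutation relations, the module and inner product relations of~$X$, and
\begin{equation}
\label{eq:rel}
\begin{gathered}
g^*g=u_j\ \text{ if $g$ ends at $u_j$},\qquad e\defeq f_1f_1^*\leq v,\qquad eX=0,\\
u_1=f_2f_2^*+h_1h_1^*+h_2h_2^*,\qquad u_2=k_1k_1^*+k_2k_2^*,\\
a(1-e)=\phi_X(a)\in XX^*\quad\text{for $a\in J_X$}.
\end{gathered}
\end{equation}
In particular, $p\,\OO_{X_C}p$ is a full corner containing~$A$ and~$X$.

\begin{definition}[Conditions (R) and (W)]
Let $Z\defeq\bigcup_{k\geq1}vX^kv$. We say that $v$ satisfies
\begin{itemize}
\item \emph{Condition}~(R) if, for every finite set $F\subseteq A$ and $\eps>0$, there are $\xi_1,\dots,\xi_n\in Z$ with
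\[
\Bigl\|\sum_i\xi_i^*a\xi_i-va\Bigr\|<\eps\qquad(a\in F);
\]
\item \emph{Condition}~(W) if, for all finite sets $F\subseteq A$, $G\subseteq Z$ and $\eps>0$, there are $m_1,m_2\in\OO_X$ with
\[
\|m_i^*am_j-\delta_{ij}va\|<\eps,\qquad\|m_i^*\zeta m_j\|<\eps\qquad(a\in F,\ \zeta\in G,\ i,j\in\{1,2\}).
\]
\end{itemize}
\end{definition}

We may require in addition that $\|\sum\xi_i^*\xi_i\|\leq1$ and that the~$m_i$ are contractions in $v\OO_Xv$. To see this, take~$c$ from an approximate unit of~$Av$, apply the conditions to $cFc\cup\{c^2\}$ and $cGc$, and rescale $c\xi_i$ and $cm_iv$ slightly. Composing the contraction $a\mapsto\sum\xi_i^*a\xi_i$ with itself repeatedly, we may also require all the~$\xi_i$ to have degree as large as we like.

\begin{theorem}
\label{thm:main}
Let $X$ be a countably generated, non-degenerate correspondence over a separable \Cstar{}algebra~$A$. Let $v\in\Mult(A)$ be a non-zero central projection such that $Av$ acts faithfully on~$X$. The following are equivalent:
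\begin{enumerate}[label=\textup{(\roman*)}]
\item $v$ satisfies Conditions \textup{(R)} and~\textup{(W)};
\item there is an isomorphism $\OO_X\to p\,\OO_{X_C}p$ whose restriction to~$A$ is approximately unitarily equivalent to the inclusion;
\item there is an isomorphism $\OO_X\otimes\Comp\to\OO_{X_C}\otimes\Comp$ whose restriction to $A\otimes e_{11}$ is approximately unitarily equivalent to the inclusion by multiplier unitaries.
\end{enumerate}
\end{theorem}

We will often use the following cycles in the added segment. For $L\geq1$, put
\[
\nu_L\defeq h_1^Lf_2f_1,\qquad n_L\defeq f_1\nu_Lf_2+h_1\nu_Lh_1+k_1\nu_Lh_2.
\]
The summands are cycles of length $L+4$ based at $v$, $u_1$ and~$u_2$. Thus $n_L$ is an isometry in $v_C\Mult(\OO_{X_C})v_C$ that commutes with~$A_C$.

\begin{lemma}
\label{lem:cycles}
Let $S\subseteq\OO_{X_C}$ be a closed $A_C$-bimodule with $g^*S\subseteq A_C$ for all six edges~$g$, and put $S^0=A_C$. If $0\leq k,l\leq\min(L,L')$, then $n_L^*S^k(S^l)^*n_{L'}$ is contained in~$A_C$, and it is zero unless $L-k=L'-l$. Consequently, for $b\in\OO_{X_C}$ and distinct $i,j\geq1$,
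\[
\lim_{L\to\infty}\dist(n_L^*bn_L,A_C)=0,\qquad\lim_{L\to\infty}n_{iL}^*bn_{jL}=0.
\]
\end{lemma}

\begin{proof}
Write a summand of~$n_L$ as $\alpha\beta$ and a summand of~$n_{L'}$ as $\alpha'\beta'$, where $\alpha$ and~$\alpha'$ have lengths $k$ and~$l$. Both $\alpha^*S^k$ and $\alpha'^*S^l$ lie in~$A_C$. Since the edges commute with $\Delta(Av)$, we get $(\alpha\beta)^*S^k(S^l)^*\alpha'\beta'\subseteq\Delta(Av)\beta^*\beta'$. The edge~$f_2$ first occurs in position $L+2-k$ of~$\beta$ and in position $L'+2-l$ of~$\beta'$. If these positions differ, then $\beta^*\beta'=0$. Otherwise the two paths have equal length, so $\beta^*\beta'$ is zero or a vertex projection. The limits follow by taking $S=X_C$.
\end{proof}

\section{Sequence algebras}
\label{sec:seq}

Let $Q$ be a unital, properly infinite \Cstar{}algebra, and let $\UU_0(Q)$ be the identity component of its unitary group. Call a projection over~$Q$ \emph{large} if it is full and properly infinite. We use the following facts from \cite[\S1]{Cuntz} (see also \cite[\S2]{BRR}) without further mention. Every projection is subequivalent to every large one, and a projection dominating a large one is large. Every class in $\K_0(Q)$ contains a large projection of~$Q$, and large projections with the same class are equivalent. If $q\in Q$ is large, every class in $\K_1(Q)$ comes from a unitary in $qQq$. We also recall that $\OO_\infty$ is simple and purely infinite, with $\K_0=\mathbb Z\cdot[1]$ and $\K_1=0$.

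\begin{lemma}
\label{lem:room}
Let $q,q'\in Q$ be orthogonal projections with $q'$ large. If $u\in qQq$ is a unitary with trivial class in $\K_1(Q)$, then $u+q'\in\UU_0\bigl((q+q')Q(q+q')\bigr)$.
\end{lemma}

\begin{proof}
This is well known. The corner is full, so $(u+q')\oplus(q+q')^{\oplus n}$ is null-homotopic for some~$n$. Transport the homotopy along a subequivalence $q'\oplus(q+q')^{\oplus n}\precsim q'$.
\end{proof}

For a \Cstar{}algebra~$D$, let $D_\infty\defeq\ell^\infty(D)/c_0(D)$ and $D^\sharp\defeq DD_\infty D$. A non-degenerate homomorphism $\Phi\colon D\to D'$ induces a non-degenerate homomorphism $\Phi^\sharp\colon D^\sharp\to D'^\sharp$ entrywise. We extend such maps to multiplier algebras, and we embed $\Mult(D)$ in $\Mult(D^\sharp)$ by constant sequences. Given a non-degenerate homomorphism $A\to D$, put
\[
Q(D)\defeq v\Mult(D)v\cap A'.
\]
We write $Q_C(D)$ for the analogous algebra formed with $A_C$ and~$v_C$. Since $D^\sharp=AD_\infty A$, a bounded sequence in $v\Mult(D)v$ that asymptotically commutes with~$A$ defines an element of $Q(D^\sharp)$.

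\begin{lemma}
\label{lem:isometry}
A sequence of contractions $m_l\in vDv$ with $m_l^*am_l\to va$ for all $a\in A$ defines an isometry in $Q(D^\sharp)$.
\end{lemma}

\begin{proof}
Its class $m\in D_\infty$ satisfies $(am-ma)^*(am-ma)=a^*m^*ma-va^*a\leq0$. So $m$ commutes with~$A$, and $m^*ma=va$.
\end{proof}

\begin{lemma}
\label{lem:K1}
A unitary in $Q=Q_C(\OO_{X_C}^{\sharp\sharp})$ with trivial $\K_1$-class belongs to $\UU_0(Q)$.
\end{lemma}

\begin{proof}
Let $u$ be such a unitary and let $a\in A_C$ be strictly positive. Represent $ua$ by a double sequence in~$\OO_{X_C}$. Applying Lemma~\ref{lem:cycles} to each entry, we find double sequences of the form $n=(n_L)$ and $n'=(n_{2L})$ with $n'^*uan=0$. They define isometries in~$Q$ with $n'^*un=0=n'^*n$. Two isometries with orthogonal ranges differ by a self-adjoint unitary. So there is $U\in\UU_0(Q)$ with $Uun=n$. Apply Lemma~\ref{lem:room} to~$Uu$ with $q'=nn^*$.
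\end{proof}

We need the following form of Elliott's intertwining argument.

\begin{lemma}
\label{lem:intertwining}
Let $B_i$, $i\in\mathbb Z/2$, be separable \Cstar{}algebras containing~$A$. Let $\Phi_i\colon B_i\to(B_{i+1})_\infty$ be homomorphisms fixing~$A$. Assume that each $(\Phi_{i+1})_\infty\circ\Phi_i$ is approximately unitarily equivalent to the inclusion $B_i\to((B_i)_\infty)_\infty$. Then there is an isomorphism $B_0\to B_1$ whose restriction to~$A$ is approximately unitarily equivalent to the inclusion.
\end{lemma}

\begin{proof}
Lift $\Phi_i$ to a sequence of maps $\Phi_{i,n}$ fixing~$A$. Let $G\subseteq B_i$ be finite and $\eps>0$. For all large~$n$ and every unitary~$U$, the map $\theta=\Ad U\circ\Phi_{i,n}$ has two properties. First, up to~$\eps$ on~$G$, it preserves the $*$-algebra operations and does not increase distances. Secondly, for all large~$k$ there is a unitary~$U'$ with $\|U'\Phi_{i+1,k}(\theta(b))U'^*-b\|<\eps$ for $b\in G$. For $U=1$ this follows from the hypothesis, and the general case follows because $\Phi_{i+1}(U)$ lifts to a sequence of unitaries.

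We may thus choose, inductively, finite sets $G_j\subseteq B_j$ containing $G_{j-2}\cup\theta_{j-1}(G_{j-1})$ and maps $\theta_j\colon B_j\to B_{j+1}$ of the above form, having both properties for $(G_j,2^{-j})$, such that $\|\theta_{j+1}\theta_j(b)-b\|<2^{-j}$ on~$G_j$. We let the~$G_j$ exhaust dense $\mathbb Q[\ima]$-$*$-subalgebras that meet~$A$ densely. Comparing both terms with $\theta_{j+2}\theta_{j+1}\theta_j(b)$ gives $\|\theta_{j+2}(b)-\theta_j(b)\|<2^{1-j}$ for $b\in G_j$. Hence $(\theta_{2j})$ and $(\theta_{2j+1})$ converge on these subalgebras, and the limits extend to mutually inverse homomorphisms. On~$A$, each~$\theta_j$ is conjugation by a unitary.
\end{proof}

\section{Two uniqueness results}
\label{sec:unique}

In this section, $\varphi\colon\OO_X\to D$ is a non-degenerate homomorphism, which we omit from the notation when possible. Let $Y\defeq(1-v)X$. The letters $a$, $x$ and~$y$ denote elements of $A$, $vX$ and~$Y$, respectively.

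\begin{definition}[Twist]
For a unitary $u\in Q(D)$, let $\varphi^u\colon\OO_X\to D$ be the homomorphism given by $a\mapsto a$, $y\mapsto y$ and $x\mapsto ux$.
\end{definition}

We sort the paths ending at~$v$ by the number of their visits to~$v$. Put
\[
P_0\defeq\overline{\textstyle\sum_{j\geq0}Y^jv},\qquad R\defeq vXP_0,\qquad R^0\defeq Av,\qquad P_k\defeq P_0R^k.
\]
Thus $R$ is the analogue of the space of return paths. For $k\geq1$, the space~$R^k$ lies in the closed span of~$Z$. Since $vY=0$, the spaces $Y^jv$ are orthogonal, and we obtain
\begin{equation}
\label{eq:P}
P_k^*P_l\subseteq R^{l-k}\quad(k\leq l),\qquad(1-v)P_k=YP_k,\qquad vP_{k+1}=vXP_k.
\end{equation}
So the~$P_k$ are Hilbert $A$-modules, and $\Comp(P_k,P_l)$ is isometrically identified with $P_lP_k^*\subseteq\OO_X$. The elements $a$, $y$ and~$x$ act adjointably on the external direct sum $\Gamma\defeq\bigoplus_kP_k$, with degrees $0$, $0$ and~$1$.

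The right ideals $D_k\defeq P_kD\cong P_k\otimes_AD$ decrease with~$k$. There are unital homomorphisms
\[
\lambda_k\colon Q(D)\to\Bound(D_k),\qquad\lambda_k(\tau)(\xi d)=\xi\tau d\qquad(\xi\in P_k,\ d\in D).
\]
The operators $T_k=\lambda_k(\tau)$ satisfy
\begin{equation}
\label{eq:shift}
T_ka=aT_k,\qquad T_ky=yT_k,\qquad T_{k+1}x=xT_k.
\end{equation}

These operators need not come from~$D$, so we cut them down. Choose a block-diagonal approximate unit $\kappa^n=\bigoplus_k\kappa_k^n$, $n\in\mathbb N$, of $\Comp(\Gamma)$ that is quasi-central for~$A$ and~$X$. For self-adjoint $\tau\in Q(D)$, put
\[
\tau_k^n\defeq\lambda_k(\tau)(\kappa_k^n)\in D_k.
\]
This is a limit of sums of elements $\xi\tau\xi^*$ with $\xi\in P_k$. It is therefore self-adjoint, and its norm is at most~$\|\tau\|$.

\begin{lemma}
\label{lem:cutoff}
Let $u=\prod_j\exp(\ima\tau_j)$ be a finite product with self-adjoint $\tau_j\in Q(D)$, and let $\ell=\sum_j\|\tau_j\|$. The unitaries
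\[
w_k^n(t)\defeq\prod_j\exp\bigl(\ima t(\tau_j)_k^n\bigr)\in1+(D_k\cap D_k^*),\qquad t\in[0,1],
\]
are $\ell$-Lipschitz in~$t$. They satisfy \eqref{eq:shift} up to errors that tend to zero as $n\to\infty$, uniformly in~$k$. Moreover, $w_0^n(1)x\to ux$.
\end{lemma}

\begin{proof}
We have $\tau_{k+1}^nx-x\tau_k^n=\lambda_{k+1}(\tau)(\kappa_{k+1}^nx-x\kappa_k^n)$, which has norm at most $\|\tau\|\,\|[\kappa^n,x]\|$. Similar estimates hold for $a$ and~$y$. For $d\in vD\subseteq D_0$, we have $\tau_0^nd=\lambda_0(\tau)(\kappa_0^nd)\to\tau d$. All of this passes to products of exponentials. The Lipschitz bound is clear.
\end{proof}

\begin{proposition}
\label{pro:wandering}
Let $q\in Q(D)$ be a projection with $qZq=0$, and let $u=u'+v-q$ with $u'\in\UU_0(qQ(D)q)$. Then $\varphi^u$ is approximately unitarily equivalent to~$\varphi$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cutoff} with $\tau_j\in qQ(D)q$, and let $w_k(t)\in1+D_\infty$ be the class of $(w_k^n(t))_n$. By~\eqref{eq:P}, $qP_k^*P_lq=0$ for $k\neq l$. Hence the elements $w_k(t)-1$ lie in mutually orthogonal subalgebras for different~$k$. It follows that
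\[
W\defeq\prod_{k=0}^Nw_k\Bigl(1-\frac kN\Bigr)\qquad\text{and}\qquad W'\defeq\prod_{k=0}^{N-1}w_k\Bigl(1-\frac{k+1}N\Bigr)
\]
satisfy $\|W-W'\|\leq\ell/N$. The unitary~$W$ commutes with $A$ and~$Y$, and $Wx=uxW'$. So $\|WxW^*-ux\|\leq\ell\|x\|/N$. Take~$N$ large and lift~$W$ to unitaries in $1+D$.
\end{proof}

For a spliced correspondence, no condition on the support is needed.

\begin{proposition}
\label{pro:spliced}
Let $\varphi\colon\OO_{X_C}\to D$ be non-degenerate and let $u\in\UU_0(Q_C(D))$. Then $\varphi^u$ is approximately unitarily equivalent to~$\varphi$ by unitaries commuting with~$p$.
\end{proposition}

\begin{proof}
We use the notation of this section for $(A_C,X_C,v_C)$ in place of $(A,X,v)$. Each of the six edges satisfies $gA_C\subseteq R$ and $g^*R\subseteq A_C$. So Lemma~\ref{lem:cycles} applies to $S=R$, and
\begin{equation}
\label{eq:depth}
n_LR^j\subseteq R^{j+L+4},\qquad n_L^*R^{j+L+4}\subseteq R^j.
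\end{equation}
Let $E_{k,L}\in\Bound(\Gamma)$ act as $1\otimes n_Ln_L^*$ on $P_j\cong P_k\otimes R^{j-k}$ for $j\geq k+L+4$, and as zero on the other summands. We choose $(\kappa^n)$ to commute with~$p$ and to be quasi-central also for the countably many projections~$E_{k,L}$.

\emph{Step 1: moving the twist.}
Take $w_k^n(t)$ from Lemma~\ref{lem:cutoff}. Given $n(l)\to\infty$, define unitaries in $1+D_\infty$ by
\[
W\defeq\bigl(w_0^{n(l)}(1)\cdots w_{l-1}^{n(l)}(1)\bigr)_l,\qquad z_j(t)\defeq\bigl(w_{l+j}^{n(l)}(t)\bigr)_l\qquad(j\geq0).
\]
They commute with~$p$, and the $z_j(t)$ satisfy \eqref{eq:shift} exactly. If $n(l)$ grows fast enough, then $W$ commutes with $A_C$ and~$Y$, and $Wz_0(1)x=uxW$. Define $\psi_t\colon\OO_{X_C}\to D_\infty$ by $a\mapsto a$, $y\mapsto y$ and $x\mapsto z_0(t)x$. This is a point-norm continuous path with $\psi_0=\varphi$ and $\Ad W\circ\psi_1=\varphi^u$. It remains to compare $\psi_0$ with~$\psi_1$.

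\emph{Step 2: restricting to long paths.}
Regard the closed right ideal $\II\defeq\bigcap_k(D_k)_\infty$ as a Hilbert $D_\infty$-module. Left multiplication identifies $\II\cap\II^*$ with $\Comp(\II)$, and this algebra contains all $z_j(t)-1$. By~\eqref{eq:P}, $\II$ is invariant under $\varphi(\OO_{X_C})$. Hence $\psi_t(b)-\varphi(b)\in\II\cap\II^*$ for all~$b$, and we obtain a path of homomorphisms
\[
\chi_t\defeq(\psi_t,\varphi)\colon\OO_{X_C}\to\EE\defeq\{(T,T')\in\Bound(\II)\oplus\Bound(\II)\mid T-T'\in\Comp(\II)\}.
\]

By~\eqref{eq:depth}, $\lambda_k(n_L)$ and its adjoint preserve~$\II$ when applied entrywise. So $\lambda_k(n_L)$ is an isometry in $\Bound(\II)$. We claim that its range projection commutes with every $z_j(t)$. For $i\geq k+L+4$, the operator $\lambda_k(n_Ln_L^*)\tau_i^n$ on~$D_k$ is left multiplication by $\lambda_i(\tau)(E_{k,L}\kappa_i^n)$. Its adjoint is left multiplication by $\lambda_i(\tau)(\kappa_i^nE_{k,L})$. The difference has norm at most $\|\tau\|\,\|[E_{k,L},\kappa^n]\|$, which proves the claim.

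\emph{Step 3: intertwiners.}
Fix $s,t\in[0,1]$ and $N\geq1$. Let $m_1=n_{2N}$ and $m_2=n_{4N}$. By \eqref{eq:P} and Lemma~\ref{lem:cycles}, the isometries $\lambda_k(m_i)$ with $0\leq k\leq N$ and $i\in\{1,2\}$ have orthogonal ranges. The unitaries $W_k(t)\defeq z_0(t)\cdots z_{k-1}(t)$ satisfy $W_{k+1}(t)x=\psi_t(x)W_k(t)$. Put
\[
T_{k,i}\defeq W_k(s)\lambda_k(m_i)W_k(t)^*.
\]
By Step~2, this isometry has the same range as $\lambda_k(m_i)$ and agrees with it modulo $\Comp(\II)$. Both $T_{k,i}$ and its adjoint commute with $p$, $A_C$ and~$Y$, and
\[
T_{k+1,i}\psi_t(x)=\psi_s(x)T_{k,i},\qquad T_{k+1,i}^*\psi_s(x)=\psi_t(x)T_{k,i}^*.
\]
Therefore $c_i\defeq N^{-1/2}\sum_{k=1}^N(T_{k,i},\lambda_k(m_i))$, $i\in\{1,2\}$, are isometries in~$\EE$ with orthogonal ranges. They intertwine $\chi_t$ and~$\chi_s$ exactly on $A_C$, $Y$ and~$Y^*$, and up to $2\|x\|N^{-1/2}$ on $x$ and~$x^*$. Letting $N\to\infty$, we get two isometries in~$\EE_\infty$ with orthogonal ranges that commute with~$p$ and intertwine $\chi_t$ and~$\chi_s$ exactly.

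\emph{Step 4: the homotopy argument.}
Let $G\subseteq\OO_{X_C}$ be finite and $\eps>0$. Choose $0=t_0<\dots<t_M=1$ with $\|\chi_{t_{j+1}}(b)-\chi_{t_j}(b)\|<\eps$ for $b\in G$. Let $\mathcal D$ be the commutant in $M_{M+1}(\EE_\infty)$ of~$p$ and of the image of $\chi\defeq\diag(\chi_{t_0},\dots,\chi_{t_M})$. By Step~3, the diagonal matrix units satisfy $e_{ii}\oplus e_{ii}\precsim e_{jj}$ over~$\mathcal D$, so they are large. Let $\sigma=\sum_{0<j<M}e_{jj}$, and choose a projection $\sigma'\in\mathcal D$ with $[\sigma']=-[\sigma]$. Then
\[
e_{00}\sim(e_{00}+\sigma)\oplus\sigma'\qquad\text{and}\qquad(\sigma+e_{MM})\oplus\sigma'\sim e_{MM}
\]
over~$\mathcal D$. The partial isometry $\bigl(\sum_{j<M}e_{j+1,j}\bigr)\oplus\sigma'$ joins the two middle projections. It commutes with~$p$, and up to~$\eps$ with $\chi(b)\oplus\chi(b)$ for $b\in G$. Composing the three partial isometries gives a unitary in~$\EE_\infty$. Lifting it, we find a unitary $(U,U')\in\EE$ that commutes with~$p$ and conjugates $\chi_0$ to within~$\eps$ of~$\chi_1$ on~$G$.

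Now $V\defeq UU'^*$ belongs to $1+\Comp(\II)\subseteq1+D_\infty$. For $b\in G$, the element $V\varphi(b)V^*-\psi_1(b)$ of~$D_\infty$ acts on~$\II$ with norm less than~$2\eps$. It lies in $\II\cap\II^*$, so its norm in~$D_\infty$ is less than~$2\eps$ as well. Finally, lift $WV$ to unitaries in $1+D$ that commute with~$p$.
\end{proof}

\section{Sufficiency of the conditions}
\label{sec:suff}

We assume Conditions (R) and~(W) and abbreviate $B=\OO_X$, $B_C=\OO_{X_C}$ and $C=pB_Cp$. As before, $x\in vX$ and $y\in(1-v)X$. We construct two maps to which Lemma~\ref{lem:intertwining} applies.

\subsection*{The map out of the spliced algebra}
Condition~(W) and Lemma~\ref{lem:isometry} give isometries $m_1,m_2\in Q(B^\sharp)$ with orthogonal ranges such that
\begin{equation}
\label{eq:q}
qZq=0\qquad\text{for }q\defeq m_1m_1^*+m_2m_2^*.
\end{equation}
The isometries $m_2^jm_1$, $j\geq0$, generate a unital copy~$\OO$ of~$\OO_\infty$ in $Q(B^\sharp)$. It contains the isometry $t\defeq m_1^2m_1^*+v-m_1m_1^*$. Put $\hat u_0\defeq v$ and $\hat u_1\defeq v-tt^*\leq m_1m_1^*$, and choose a projection $\hat u_2\in\OO$ of class~$-[v]$. As $\hat u_1$ is non-zero and has class~$0$, we have $\hat u_1\sim v\oplus\hat u_1\oplus\hat u_2$ and $\hat u_2\sim\hat u_1\oplus\hat u_2$. So there are partial isometries $\hat g\in\OO$, one for each edge, with $\hat f_1=\hat u_1$, with $\hat g^*\hat g=\hat u_j$ if $g$ ends at~$u_j$, and satisfying the second line of~\eqref{eq:rel}. Indexing matrices by $0,1,2$, we define $\Psi\colon B_C\to M_3(B^\sharp)$ by
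\begin{gather*}
(a,a_1,a_2)\mapsto\diag(a,a_1\hat u_1,a_2\hat u_2),\qquad x\mapsto tx\otimes e_{00},\qquad y\mapsto y\otimes e_{00},\\
g\mapsto\hat g\otimes e_{ij}\quad\text{for an edge $g$ from $u_i$ to $u_j$}.
\end{gather*}
The remaining relations hold because $\hat u_1t=0$ and $tat^*=a(v-\hat u_1)$. The map~$\Psi$ is non-degenerate into the corner given by $\diag(1,\hat u_1,\hat u_2)$. It restricts to a homomorphism $\Psi\colon C\to B^\sharp$ fixing~$A$. We note that the unitary
\begin{equation}
\label{eq:Uhat}
\hat U\defeq\begin{pmatrix}t^*&0\\\hat k_1&\hat k_2\end{pmatrix}\in(v\oplus\hat u_2)M_2(\OO)(v\oplus\hat u_2)
\end{equation}
has trivial $\K_1$-class, since $\K_1(\OO)=0$.

\subsection*{The map into the spliced algebra}
By Condition~(R), there are finite families $(\xi_{l,i})_i$ in~$Z$, of degree at least~$l$, with $\|\sum_i\xi_{l,i}^*\xi_{l,i}\|\leq1$ and $\sum_i\xi_{l,i}^*a\xi_{l,i}\to va$ as $l\to\infty$. The cycles $\mu_i\defeq f_1h_1^if_2$ are isometries in $Q(C)$ with orthogonal ranges, and $\mu_i^*Z=0$. Each $\xi_{l,i}^*a\xi_{l,j}$ lies in $A\cup Z\cup Z^*$, so $\mu_i^*\xi_{l,i}^*a\xi_{l,j}\mu_j=\delta_{ij}\xi_{l,i}^*a\xi_{l,i}$. By Lemma~\ref{lem:isometry},
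\[
m\defeq\Bigl(\sum_i\xi_{l,i}\mu_i\Bigr)_l
\]
is an isometry in $Q(C^\sharp)$, and $em=0$.

Let $\QQ$ be the commutant of $\Delta(Av)$ in $v_C\Mult(B_C^\sharp)v_C$. It contains the six edges, and $v\QQ v=Q(C^\sharp)$. By~\eqref{eq:rel}, the projections $v,u_1,u_2$ are large in~$\QQ$, and
\begin{equation}
\label{eq:classes}
[e]=[u_1]=0,\qquad[u_2]=-[v].
\end{equation}
Hence there is $r_0\in\QQ$ with $r_0^*r_0=mm^*$ and $r_0r_0^*=mm^*+e$. Put $r\defeq r_0+v-e-mm^*$, so that $r^*r=v-e$ and $rr^*=v$. Then
\[
U\defeq r+k_1f_1^*+k_2
\]
is a unitary in $(v+u_2)\QQ(v+u_2)$. Multiplying $r_0$ on the right by a unitary in $mm^*\QQ mm^*$, we arrange that $[U]=0$ in $\K_1(\QQ)$. By~\eqref{eq:rel}, the formulas $a\mapsto a$, $y\mapsto y$ and $x\mapsto rx$ define a homomorphism $\Phi\colon B\to C^\sharp$.

\begin{lemma}
\label{lem:first}
The map $\Psi^\sharp\circ\Phi$ is approximately unitarily equivalent to the inclusion $B\to B^{\sharp\sharp}$.
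\end{lemma}

\begin{proof}
The composite is the twist of the inclusion by $u\defeq\Psi^\sharp(r)t\in Q(B^{\sharp\sharp})$. This element is unitary because $\Psi^\sharp(r^*r)=tt^*$. The map~$\Psi^\sharp$ sends $\QQ$ into $M_3(Q(B^{\sharp\sharp}))$, and it sends~$U$ to $(u\oplus\hat u_2)\hat U$, placed in the rows and columns $0$ and~$2$. Hence $[u]=0$.

Next we locate the support of~$u$. By~\eqref{eq:q}, $t$ acts as the identity on $Zq$. Induction on~$k$ gives $\Psi(\xi)q=\xi q$ for $\xi\in X^k$. The isometries $\hat\mu_i\defeq\Psi(\mu_i)$ have orthogonal ranges below~$q$, so
\[
m'\defeq\Psi^\sharp(m)=\Bigl(\sum_i\xi_{l,i}\hat\mu_i\Bigr)_l.
\]
Let $\zeta\in Z$. Equation~\eqref{eq:q} immediately gives $qm'=0$ and $q\zeta m'=0$. It also gives $m'^*\zeta q=0$, because $\xi_{l,i}^*\zeta\in Z^*$ for large~$l$. Finally, $\xi_{l,i}^*\zeta\xi_{l,j}$ lies in $Z\cup Z^*$ unless its degree is zero, in which case it lies in~$A$ and $i\neq j$. Thus $m'^*\zeta m'=0$. Altogether, $q'\defeq q+m'm'^*$ is a projection with $q'Zq'=0$.

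Both $t-v$ and $\Psi^\sharp(r)-v$ lie in the corner given by $m_1m_1^*+m'm'^*$, hence so does $u-v$. Lemma~\ref{lem:room}, with the large projection $m_2m_2^*$, shows that $q'uq'\in\UU_0(q'Q(B^{\sharp\sharp})q')$. Now Proposition~\ref{pro:wandering} applies.
\end{proof}

\begin{lemma}
\label{lem:second}
The map $\Phi^\sharp\circ\Psi$ is approximately unitarily equivalent to the inclusion $C\to C^{\sharp\sharp}$.
\end{lemma}

\begin{proof}
Let $D=B_C^{\sharp\sharp}$, so that $pDp=C^{\sharp\sharp}$. Let $\QQ_1\supseteq\QQ$ be the commutant of $\Delta(Av)$ in $v_C\Mult(D)v_C$. Then $Q_C(D)=\bigoplus_{i=0}^2u_i\QQ_1u_i$, and $\Phi^\sharp$ maps~$\OO$ unitally into $v\QQ_1v$. By~\eqref{eq:classes}, there are $j_1,j_2\in\QQ_1$ with $j_i^*j_i=\Phi^\sharp(\hat u_i)$ and $j_ij_i^*=u_i$. Using the row $j=(p,j_1,j_2)$, define the homomorphism
\[
\chi\colon B_C\to D,\qquad\chi(b)\defeq j\,(\Phi^\sharp\otimes\id_{M_3})(\Psi(b))\,j^*.
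\]
It extends $\Phi^\sharp\circ\Psi|_C$, fixes $A_C$ and $(1-v)X$, and sends~$x$ to $\Phi^\sharp(t)rx$. Moreover, $\chi(f_1)=j_1^*$. Hence $\chi$ is the twist of the inclusion by $w=w_0+w_1+w_2$, where
\[
w_0\defeq\Phi^\sharp(t)r+\chi(f_1)f_1^*,\qquad w_i\defeq\sum_{g\text{ starts at }u_i}\chi(g)g^*\quad(i=1,2).
\]
Each~$w_i$ is a unitary in $u_i\QQ_1u_i$.

Replacing $j_i$ by $z_ij_i$, for unitaries $z_i\in u_i\QQ_1u_i$, replaces $w_1$ and~$w_2$ by
\[
z_1w_1(f_2f_2^*+h_1z_1^*h_1^*+h_2z_2^*h_2^*)\qquad\text{and}\qquad z_2w_2(k_1z_1^*k_1^*+k_2z_2^*k_2^*).
\]
These have the classes $[w_1]-[z_2]$ and $[w_2]-[z_1]$ in $\K_1(\QQ_1)$. So we may assume $[w_1]=[w_2]=0$. Since $rw_0^*=\Phi^\sharp(t)^*$, we have
\[
(v+w_2)\,U\,(w_0^*+u_2)=\Phi^\sharp(t)^*+\chi(k_1f_1^*)+\chi(k_2).
\]
The right-hand side is the image of the unitary~\eqref{eq:Uhat} under~$\Phi^\sharp$, conjugated by the row $(v,j_2)$. Its class is therefore zero. As $[U]=0$, we conclude that $[w_0]=0$.

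The three corners are full, so $[w]=0$ in $\K_1(Q_C(D))$. Lemma~\ref{lem:K1} gives $w\in\UU_0(Q_C(D))$. Apply Proposition~\ref{pro:spliced} and cut down by~$p$.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)} in Theorem~\ref{thm:main}]
The first implication follows from Lemmas \ref{lem:first}, \ref{lem:second} and~\ref{lem:intertwining}. For the second, Brown's theorem \cite[Lemma~2.5]{Brown} gives $p\otimes1\sim1$ in $\Mult(B_C\otimes\Comp)$, because $p$ is full. Together with Kasparov's stabilization theorem, this shows that $p\otimes(1-e_{11})\sim1\sim1-p\otimes e_{11}$. Hence there is an isomorphism $C\otimes\Comp\to B_C\otimes\Comp$ fixing $C\otimes e_{11}$. Compose it with the stabilization of the isomorphism in~(ii).
\end{proof}

\section{Necessity of the conditions}
\label{sec:nec}

We keep the abbreviations $B$ and~$B_C$ and identify $A$ with $A\otimes e_{11}$. Let $\Theta\colon B\otimes\Comp\to B_C\otimes\Comp$ be as in Theorem~\ref{thm:main}(iii). The next two propositions complete the proof of that theorem.

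\begin{proposition}
The projection~$v$ satisfies Condition~\textup{(W)}.
\end{proposition}

\begin{proof}
Say that a \Cstar{}algebra $D\supseteq A$ has property~(P) if, for all finite sets $F\subseteq A$, $G\subseteq D$ and $\eps>0$, there are arbitrarily large finite families of contractions $m_i\in D$ with
\[
\|m_i^*am_i-va\|<\eps,\qquad\dist(m_i^*bm_i,A)<\eps,\qquad\|m_i^*bm_j\|<\eps
\]
for $a\in F$, $b\in G$ and $i\neq j$. By Lemma~\ref{lem:cycles}, $B_C\otimes\Comp$ has property~(P): take $m_i=n_{iL}c\otimes e_{11}$ with $L$ large and $c$ from an approximate unit of~$Av$.

We transfer this to~$B$. Given $F$ and $G\subseteq B\otimes e_{11}$, choose a unitary~$U$ with $\Theta\approx\Ad U$ on~$F$. Choose $m_i\in B_C\otimes\Comp$ for the sets $F$ and $U^*\Theta(G)U$. Then choose a unitary~$U'$ with $\Theta\approx\Ad U'$ on $vF$ and on elements of~$A$ approximating the $m_i^*U^*\Theta(b)Um_i$ for $b\in G$. The $(1,1)$-entries of the contractions $\Theta^{-1}(Um_iU'^*)$ satisfy the required estimates, with errors as small as we wish. So $B$ has property~(P).

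Now let $F\subseteq A$ and $G\subseteq Z$ be finite. Let $N$ exceed all degrees occurring in~$G$, and let $\omega=\exp(2\pi\ima/N)$. Choose $m\in B$ and $a_\zeta\in A$ with $\|m^*am-va\|<\eps$ and $\|m^*\zeta m-a_\zeta\|<\eps$ for $a\in F$ and $\zeta\in G$. The elements $c_j\defeq\gamma_{\omega^j}(m)$, $1\leq j\leq N$, satisfy
\[
\|c_j^*ac_j-va\|<\eps,\qquad\|c_j^*\zeta c_j-\omega^{-j\deg\zeta}a_\zeta\|<\eps.
\]
Apply~(P) again, with tolerance $\eps/N$, to $vF\cup\{a_\zeta\mid\zeta\in G\}$ and to the elements $c_j^*bc_{j'}$ with $b\in F\cup G$. This gives $2N$ contractions~$m_{i,j}$, where $i\in\{1,2\}$. Since $\sum_j\omega^{-j\deg\zeta}=0$, the two elements $N^{-1/2}\sum_jc_jm_{i,j}$ satisfy the estimates in~(W) with tolerance~$3\eps$.
\end{proof}

\begin{proposition}
The projection~$v$ satisfies Condition~\textup{(R)}.
\end{proposition}

\begin{proof}
Suppose that (R) fails for a finite set~$F$. The tuples $(\sum_i\xi_i^*a\xi_i)_{a\in F}$ with $\xi_i\in Z$ form a convex cone. So the Hahn--Banach theorem gives functionals $\omega_a$ on~$Av$ with
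\[
\Real\sum_{a\in F}\omega_a(\xi^*a\xi)\leq0<\Real\sum_{a\in F}\omega_a(va)\qquad(\xi\in Z).
\]
Write each~$\omega_a$ as a linear combination of positive functionals, and let $(\pi_0,\HH_0,\Omega)$ be the GNS representation of the sum of all of these. Then $\omega_a=\langle\Omega,\pi_0(\cdot)T_a\Omega\rangle$ with $T_a\in\pi_0(Av)'$. Let a tilde denote the maximal tensor product with $\Cst(1,T_a\mid a\in F)$. The algebra~$\tilde A$ acts on $X^k\otimes_A\HH_0$, and the vectors $\xi\otimes\Omega$ are dense in this space. Let $c\in v\tilde A$ be the positive part of $\Real\sum va\otimes T_a$. Our inequalities show that $c$ is non-zero on~$\HH_0$ and zero on $X^k\otimes_A\HH_0$ for $k\geq1$. Hence there is an irreducible representation~$\pi$ of~$\tilde A$ on a space~$\HH$ with
\[
\pi(v)=1,\qquad\pi(c)\neq0,\qquad\pi(\xi^*c\xi)=0\quad(\xi\in X^k,\ k\geq1).
\]
Here $\xi^*c\xi\in\tilde A$ is the image of~$c$ under the completely positive map $\xi^*(\cdot)\xi\otimes\id$.

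The \emph{trace} of an ideal in $\tilde B$ or~$\tilde B_C$ will mean its preimage in~$\tilde A$. Our assumption on~$\Theta$ implies that $\Theta\otimes\id$ induces an isomorphism of ideal lattices that preserves traces. It therefore matches the ideals generated by any subset of~$\tilde A$.

Let $N\subseteq\ker\pi$ be the kernel of the action of~$\tilde A$ on $\FF\defeq\bigoplus_{k\geq0}X^k\otimes_A\HH$, and let $\mathcal N$ be the ideal it generates in~$\tilde B$. The positive element~$c$ vanishes on the summands with $k\geq1$. So $\xi^*c\xi\in N$ for $\xi\in X$, and $cX\subseteq\mathcal N$. In~$\tilde B$, this implies
\begin{equation}
\label{eq:sink}
cJ_X\subseteq\mathcal N,\qquad c\tilde Bc\subseteq\tilde A+\mathcal N.
\end{equation}

Now consider $\FF_C\defeq\bigoplus_{k\geq0}X_C^k\otimes_{A_C}\HH$. Decompose it according to the pattern of added edges and delete these edges. This shows that $p\FF_C$, as a representation of~$\tilde A$, is a direct sum of subrepresentations of~$\FF$. It also contains~$\FF$, so its kernel is~$N$. The isometry $\xi\otimes\eta\mapsto\xi f_1f_2\otimes\eta$ of~$\FF_C$ commutes with $\tilde A_C$ and with the creation operators. Let $\FF_\infty$ be the inductive limit of copies of~$\FF_C$ along this isometry. Then $X_C\FF_\infty=\FF_\infty$, which implies the covariance relation. We obtain a representation~$\sigma_\infty$ of~$\tilde B_C$ whose kernel has trace~$N$. It annihilates $cX$, and $(v-e)\FF_\infty=vX\FF_\infty$. Hence $\sigma_\infty(c(1-e))=0$.

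The ideal $K_\infty\subseteq\tilde B$ corresponding to $\ker\sigma_\infty$ has trace~$N$, so it contains~$\mathcal N$. The first inclusion in~\eqref{eq:sink} now gives $\pi(cJ_X)=0$. As $\pi$ is irreducible and $\pi(c)\neq0$, this forces $\pi(J_X)=0$. The second inclusion gives $cK_\infty c\subseteq\mathcal N$. Thus the intersection of~$K_\infty$ with the ideal generated by~$c$ lies in~$\mathcal N$. Transferring this back, we see that $c(1-e)$ belongs to the ideal of~$\tilde B_C$ generated by~$N$.

Since $\pi(J_X)=0$, the Fock representation on~$\FF_C$ is itself covariant. The resulting representation of~$\tilde B_C$ annihilates~$N$, hence also $c(1-e)$. But $c(1-e)$ acts on the summand~$\HH$ as $\pi(c)\neq0$, a contradiction.
\end{proof}

\section{Examples}
\label{sec:ex}

For graph algebras we use the conventions of~\cite{Bentmann}. The correspondence of a countable graph~$E$ has coefficient algebra $c_0(E^0)$. Splicing it at the characteristic function of a set $V\subseteq E^0$ gives the correspondence of the graph~$E_C^V$, in which a Cuntz Splice has been performed at every vertex of~$V$.

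\begin{corollary}
Let $E$ be a countable graph and let $V\subseteq E^0$ be a non-empty set without sinks. The statements of Theorem~\ref{thm:main} hold if and only if every vertex in~$V$ supports at least two return paths. In that case, $\Cst(E)\cong p\,\Cst(E_C^V)p$ for $p=\sum_{w\in E^0}p_w$, and $\Cst(E)\otimes\Comp\cong\Cst(E_C^V)\otimes\Comp$.
\end{corollary}

\begin{proof}
It suffices to test both conditions on vertices and paths. Condition~(R) says that each $w\in V$ lies on a cycle. Suppose that some $w\in V$ supports exactly one return path~$\alpha$. Represent $\Cst(E)$ on the Hilbert space spanned by the infinite paths sharing a tail with~$\alpha^\infty$. There $s_\alpha$ and~$p_w$ are the same rank-one projection, so (W) fails.

Conversely, assume that each vertex in~$V$ supports two return paths, and let $V_0\subseteq V$ be finite. There are uncountably many infinite concatenations of return paths at each $w\in V_0$. Choose one for each $(i,w)\in\{1,2\}\times V_0$, such that none is eventually periodic and no two share a tail. Let $\mu_{i,w}$ be initial segments of these paths that are cycles. If they are long enough, then $m_i=\sum_{w\in V_0}s_{\mu_{i,w}}$ satisfies $m_i^*p_wm_j=\delta_{ij}p_w$ for $w\in V_0$, and $m_i^*s_\zeta m_j=0$ for~$\zeta$ in any given finite set of paths of positive length. This proves~(W).
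\end{proof}

\begin{corollary}
\label{cor:criteria}
The statements of Theorem~\ref{thm:main} hold if $X$ contains $Av\oplus Av$ as a direct summand. If $X\cong\ell^2\otimes X$, they are equivalent to Condition~\textup{(R)} alone.
\end{corollary}

\begin{proof}
In the first case, the two summands give isometries $\alpha,\beta\in Q(\OO_X)$ with orthogonal ranges and $\alpha^*X\subseteq A$. Let $c$ run through an approximate unit of~$Av$. Then $\alpha c$ verifies~(R). As in Lemma~\ref{lem:cycles}, the elements $m_i=\alpha^{iL}\beta c$ with $L$ large verify~(W).

In the second case, let $V_n$ be the embeddings of~$X$ onto the summands of $\ell^2\otimes X\cong X$, acting on the first tensor factor of each~$X^k$. Given $\xi_l$ as in~(R), put $m_i=\sum_lV_{n(i,l)}\xi_l$ with distinct indices $n(i,l)$. Then $m_i^*am_j=\delta_{ij}\sum_l\xi_l^*a\xi_l$, and $m_i^*\zeta\to0$ for $\zeta\in Z$ as the indices tend to infinity.
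\end{proof}

\begin{example}[Group representations]
Let $\rho$ be a unitary representation of a countable group~$G$ on a separable Hilbert space~$\HH$. Let $A$ be the full or the reduced group \Cstar{}algebra, let $X=\HH\otimes A$ with $g$ acting as $\rho(g)\otimes g$, and let $v=1$. Assume that $\rho$ has a sequence of almost invariant unit vectors~$\eta_n$ but no non-zero invariant vector. Then $\eta_n\to0$ weakly. So the elements $\eta_n\otimes1$ verify~(R), and suitable pairs of them verify~(W). Hence $\OO_X\cong p\,\OO_{X_C}p$. For instance, the free group~$\mathbb F_2$ has such representations, and $\OO_X$ is not exact if $A=\Cst(\mathbb F_2)$.
\end{example}

\begin{example}[Kumjian's algebras]
Let $A$ be unital and let $\pi$ be a faithful unital representation of infinite multiplicity on a separable Hilbert space~$\HH$. Let $X=\HH\otimes A$ with left action $\pi\otimes1$, and let $v=1$. Then $\OO_X$ is simple and purely infinite \cite[Theorem~2.8]{Kumjian}. Every map $a\mapsto\xi^*a\xi$ with $\xi\in Z$ is nuclear. Conversely, completely positive maps $A\to M_n$ are point-norm limits of maps $T^*\pi(\cdot)T$, and completely positive maps $M_n\to A$ are sums of maps $(t_{ij})\mapsto\sum t_{ij}a_i^*a_j$. So every nuclear map $A\to A$ is a limit of sums of maps $a\mapsto\xi^*a\xi$ with $\xi\in X$. By Corollary~\ref{cor:criteria}, the statements of Theorem~\ref{thm:main} hold for this correspondence if and only if $A$ is nuclear.
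\end{example}

\end{document}
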